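\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cBMO}{\mathcal{BMO}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Commutators of Calder\'on--Zygmund Operators\\
on Hardy Spaces with Arbitrary Muckenhoupt Weights
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 47B47; Secondary 42B20, 42B30, 42B35.
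\endgraf {\it Key words and phrases}. Commutator, non-degenerate kernel,
Muckenhoupt weight, Hardy space, polynomial oscillation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\in(0,1]$, let $w$ be any weight in $A_\infty(\rn)$ and let $T$ be a
sufficiently smooth non-degenerate Calder\'on--Zygmund operator, for instance one
Riesz transform. For $n\ge2$, we determine all locally integrable $b$ for which
$[b,T]$ is bounded from $H^p_w(\rn)$ to $L^p_w(\rn)$. They form a subspace of
$\BMO(\rn)$ which is defined by polynomial oscillations and does not depend on $T$.
For $n=1$, the same is true under a growth condition on $b$, which cannot be omitted.
We also prove a two-weight version, and we characterize the symbols whose commutators
with all operators of a prescribed smoothness are bounded. The range of $p$ is
optimal: for every $p>1$ and $n\ge2$, there are a weight in $A_\infty(\rn)$ and a
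bounded symbol whose commutator with one Riesz transform is bounded, while its
commutator with another is not.
\end{abstract}

\section{Introduction}\label{s1}

Let $T$ be a Calder\'on--Zygmund operator on $\rn$ and let $b$ be a complex-valued
locally integrable function. Since $T$ is of weak type $(1,1)$, the commutator
$$[b,T]f:=bTf-T(bf)$$
is defined almost everywhere whenever $f$ is bounded and has compact support.

For $p\in(1,\infty)$ and $b\in\BMO$, this operator is bounded on $L^p$ by the theorem
of Coifman et al.\ \cite{CRW}, and on $L^p_w$ with $w\in A_p$ by that of \'Alvarez et
al.\ \cite{ABKP}. Conversely, the $L^p$-boundedness of a single commutator forces
$b\in\BMO$. This goes back to Janson \cite{J} and Uchiyama \cite{U}, and Hyt\"onen
\cite{Hy} proved it for every non-degenerate kernel; see also \cite{GLW} and, for two
weights, \cite{Bl85,HOS}. At $p=1$ the picture changes. Harboure et al.\ \cite{HST}
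showed that an $H^1$--$L^1$ estimate holds, in general, only for constant symbols.
P\'erez \cite{Pe} and Ky \cite{Ky13} recovered an estimate by passing to subspaces of
$H^1$. Liang et al.\ \cite{LKY} kept the whole Hardy space and introduced a weight.

\begin{theoremA}[\cite{LKY}]
Let $\delta\in(0,1]$, $w\in A_{1+\delta/n}$ with
$\int_\rn\frac{w(x)}{1+|x|^n}\,dx<\infty$, and $b\in\BMO$. Then $[b,T]$ maps $H^1_w$
boundedly into $L^1_w$ for all $\delta$-Calder\'on--Zygmund operators $T$ if and only if
$$\|b\|_{\cBMO_w}:=\sup_B\frac1{w(B)}\int_{\rn\setminus B}\frac{w(x)}{|x-x_B|^n}\,dx
\int_B|b(y)-b_B|\,dy<\infty,$$
where $B$ runs over all balls, $x_B$ is the center of $B$ and $b_B$ is the mean of $b$
on $B$.
\end{theoremA}

The space $\cBMO_w$ originates in the work of Bloom \cite{Bl89}. Huy and Ky \cite{HK}
extended the estimate of Theorem A to $p\in(\frac n{n+\delta},1]$ and
$w\in A_{p(1+\delta/n)}$. For Musielak--Orlicz versions, and for analogues concerning
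variation operators and square functions, see \cite{GWWY,HLWW} and their references.

The weights in Theorem A and in \cite{HK} are those for which atoms need only one
vanishing moment. Moreover, the necessity part of Theorem A assumes $b\in\BMO$ in
advance, and its proof uses all $n$ Riesz transforms, because it passes through the
Riesz transform characterization of $H^1_w$. One is led to ask for a characterization
that holds for \emph{every} $w\in A_\infty$, \emph{every} $p$, a \emph{single} operator
and a merely \emph{locally integrable} symbol. In this article we give one for
$p\in(0,1]$, with an unavoidable growth condition when $n=1$. We also show that, for
$p>1$ and $n\ge2$, no characterization independent of the operator exists.

We need some definitions. For $w\in A_\infty:=\bigcup_{s\ge1}A_s$, let
$q_w:=\inf\{s:\ w\in A_s\}$, and let $D_w$ be the infimum of those $D$ for which
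$$w(\lambda Q)\le C_D\lambda^Dw(Q)\quad\text{for all cubes $Q$ and all $\lambda\ge1$}.$$
It is classical that $n\le D_w\le nq_w$. Fix $\varphi\in C_c^\infty(B(0,1))$ with
integral $1$ and put $\varphi_t:=t^{-n}\varphi(\cdot/t)$. For $p\in(0,\infty)$, the
\emph{weighted Hardy space} $H^p_w$ consists of the tempered distributions $f$ with
$$\|f\|_{H^p_w}:=\|\cM_\varphi f\|_{L^p_w}<\infty,\qquad
\cM_\varphi f:=\sup_{t>0}|f*\varphi_t|.$$
The grand maximal function gives an equivalent quasi-norm; see \cite{GC,ST}.

For a cube $Q$ with center $x_Q$ and side length $\ell(Q)$, and for $k\in\mathbb Z_+$,
let $P^k_Qb$ be the polynomial of degree at most $k$ such that
$\int_Q(b-P^k_Qb)x^\alpha\,dx=0$ for $|\alpha|\le k$. Thus $P^0_Qb=b_Q$. Put
$$\omega_k(Q):=\frac1{|Q|}\int_Q|b-P^k_Qb|\,dx,\qquad
\rho_Q(x):=\frac{\ell(Q)}{\ell(Q)+|x-x_Q|}.$$

\begin{definition}\label{d1}
Let $w\in A_\infty$, $p\in(0,\infty)$ and $k\in\mathbb Z_+$. The space $\cBMO^k_{w,p}$
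consists of all $b\in L^1_{\rm loc}$ such that, with the convention $0\cdot\infty=0$,
$$\|b\|_{\cBMO^k_{w,p}}:=\|b\|_{\BMO}+\sup_Q\ \omega_k(Q)
\left[\frac1{w(Q)}\int_\rn\rho_Q(x)^{np}w(x)\,dx\right]^{1/p}<\infty.$$
\end{definition}

Since $w$ is doubling, $\cBMO^0_{w,1}=\cBMO_w$ with equivalent seminorms.

Let $\gamma\in(0,\infty)$. We always write $\gamma=N+\delta$ with $N\in\mathbb Z_+$ and
$\delta\in(0,1]$. A \emph{$\gamma$-Calder\'on--Zygmund operator} is a bounded linear
operator $T$ on $L^2$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of each
compactly supported $f\in L^2$, where the kernel satisfies, for $x\ne y$ and
$|x-y|>2|y-z|$,
\begin{gather*}
|\partial_y^\alpha K(x,y)|\le C|x-y|^{-n-|\alpha|}\qquad(|\alpha|\le N),\\
|K(x,y)-K(x,z)|+|K(y,x)-K(z,x)|\le C|y-z|^\delta|x-y|^{-n-\delta},\\
|\partial_y^\alpha K(x,y)-\partial_y^\alpha K(x,z)|\le C|y-z|^\delta|x-y|^{-n-\gamma}
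\qquad(|\alpha|=N).
\end{gather*}
For $\gamma\le1$ this is the class in Theorem A. Following \cite{Hy}, we call $T$
\emph{non-degenerate} if there is $c_0>0$ such that, for all $y\in\rn$ and $t>0$, some
$x$ satisfies $|x-y|\ge t$ and $|K(x,y)|\ge c_0t^{-n}$. Each Riesz transform $R_j$ is a
non-degenerate $\gamma$-Calder\'on--Zygmund operator for every $\gamma$.

Let $L^\infty_M(Q)$ be the space of bounded functions supported in $Q$ whose moments of
order at most $M$ vanish, and let $L^\infty_{c,M}:=\bigcup_QL^\infty_M(Q)$. If
$u\in A_\infty$, this is a dense subspace of $H^p_u$ for all large $M$. Given a second
weight $v$ and an exponent $q$, let $\|[b,T]\|_M$ be the best constant in
$$\|[b,T]f\|_{L^q_v}\le C\|f\|_{H^p_u},\qquad f\in L^\infty_{c,M}\cap H^p_u.$$
We say that $[b,T]$ is \emph{bounded from $H^p_u$ to $L^q_v$} if $\|[b,T]\|_M<\infty$
for some $M$, and hence for all larger $M$.

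Our main result reads as follows.

\begin{theorem}\label{t1}
Let $p\in(0,1]$, $w\in A_\infty$, $m:=\lfloor D_w/p-n\rfloor$ and $\gamma>D_w/p-n$. Let
$T$ be a non-degenerate $\gamma$-Calder\'on--Zygmund operator and
$b\in L^1_{\rm loc}(\rn)$. If $n=1$, assume also that
\begin{equation}\label{growth}
\int_{-t}^t|b(x)|\,dx=O(t^{1+\theta})\quad\text{as }t\to\infty,
\text{ for some }\theta\in(0,1).
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $[b,T]$ is bounded from $H^p_w$ to $L^p_w$;
\item[{\rm(ii)}] $b\in\cBMO^m_{w,p}$.
\end{enumerate}
More precisely, $\|[b,T]\|_M\sim\|b\|_{\cBMO^m_{w,p}}$ for each fixed
$M\ge N+\lfloor nq_w/p-n\rfloor$. The implication from {\rm(ii)} to {\rm(i)} does not
require non-degeneracy.
\end{theorem}

\begin{remark}\label{r1}
(i) If $p=1$, $\gamma=\delta\le1$ and $w\in A_{1+\delta/n}$, then
$D_w\le nq_w<n+\delta$, so that $m=0$ and $M=0$ is allowed. Every function in
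$\BMO(\mathbb R)$ satisfies \eqref{growth}. Hence Theorem \ref{t1} contains Theorem A.
Already in this range, it replaces the family of all operators by any one
non-degenerate operator and dispenses with the hypothesis $b\in\BMO$.

(ii) One cannot allow $\theta=1$ in \eqref{growth}. If $\cH$ is the Hilbert transform
and $b(x)=x$, then $[b,\cH]f=\frac1\pi\int f=0$ for $f\in L^\infty_{c,0}$, although
$b\notin\BMO$.

(iii) The space $\cBMO^m_{w,p}$ contains non-constant functions exactly when
$\int w(x)(1+|x|)^{-np}\,dx<\infty$, and it then contains $C_c^\infty$; see Proposition
\ref{p1}(i).

(iv) In general, neither the degree $m$ nor the threshold $D_w/p-n$ for $\gamma$ can be
lowered. In particular, for every $s>1+1/n$ there are $w\in A_s$ and
$b\in C_c^\infty\setminus\cBMO_w$ such that all $[b,R_j]$ are bounded from $H^1_w$ to
$L^1_w$. These facts follow from Proposition \ref{p1} and Theorems \ref{t1} and
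\ref{t2}(ii).
\end{remark}

The method applies to two weights and two exponents. It also describes what happens
when the smoothness of the kernel is unrelated to the weights. For $u,v\in A_\infty$, put
\begin{align*}
\cA(b)&:=\sup_Q\,u(Q)^{-1/p}\big\|\omega_0(Q)\chi_Q\big\|_{L^q_v},\\
\cA_\gamma(b)&:=\sup_Q\,u(Q)^{-1/p}
\big\|[\,|b-b_Q|+\omega_0(Q)]\rho_Q^{n+\gamma}\big\|_{L^q_v},\\
\cB_k(b)&:=\sup_Q\,u(Q)^{-1/p}\big\|\omega_k(Q)\rho_Q^n\big\|_{L^q_v}.
\end{align*}
If $u=v=w$ and $p=q$, then $\cA(b)=\|b\|_{\BMO}$ and
$\cA(b)+\cB_k(b)=\|b\|_{\cBMO^k_{w,p}}$.

\begin{theorem}\label{t2}
Let $p\in(0,1]$, $q\in[p,\infty)$, $u,v\in A_\infty$, $m:=\lfloor D_u/p-n\rfloor$ and
$b\in L^1_{\rm loc}(\rn)$.
\begin{enumerate}
\item[{\rm(i)}] Let $n\ge2$ and $\gamma>\max\{D_u/p,D_v/q\}-n$, and let $T$ be a
non-degenerate $\gamma$-Calder\'on--Zygmund operator. Then $[b,T]$ is bounded from
$H^p_u$ to $L^q_v$ if and only if $\cA(b)+\cB_m(b)<\infty$. This sum is comparable to
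$\|[b,T]\|_M$ for each fixed $M\ge N+\lfloor nq_u/p-n\rfloor$.
\item[{\rm(ii)}] Let $n\ge1$ and let $\gamma>0$ be arbitrary. Then $[b,T]$ is bounded
from $H^p_u$ to $L^q_v$ for every $\gamma$-Calder\'on--Zygmund operator $T$ if and only
if $\cA_\gamma(b)+\cB_m(b)<\infty$.
\item[{\rm(iii)}] Let $n=1$. Then $[b,\cH]$ is bounded from $H^p_u$ to $L^q_v$ if and
only if $\cB_k(b)<\infty$ for some $k\in\mathbb Z_+$.
\end{enumerate}
\end{theorem}

Part (ii) characterizes the boundedness property considered in Theorem A for all
$\delta$ and all $w\in A_\infty$. Part (iii) treats the Hilbert transform without
\eqref{growth}. Our last theorem shows that Theorem \ref{t1} does not extend to any
$p>1$.

\begin{theorem}\label{t3}
Let $n\ge2$, $p\in(1,\infty)$,
$$w(x):=\frac{(1+|x_n|)^{p-1}}{\log(e+|x_n|)}\quad\text{and}\quad
b:=\chi_{\{x:\ 0<x_n<1\}}.$$
Then $w\in A_s$ for all $s>p$, and $b\in\cBMO^k_{w,p}$ for all $k\in\mathbb Z_+$. The
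commutator $[b,R_1]$ is bounded from $H^p_w$ to $L^p_w$, whereas $[b,R_n]$ is not.
\end{theorem}

The splitting of $[b,T]a$ for an atom $a$, and the sign functions used for testing, are
polynomial versions of those in \cite{LKY}. Freezing the kernel on a pair of separated
balls is the device of \cite{U,Hy}, and dividing by the kernel is an idea from
\cite{J}. The lower bounds in \cite{J,U,Hy} may use test functions without
cancellation, which need not belong to $H^p_w$. We restore the cancellation at a scale
$L$ times larger. This produces an error of relative size $L^{-n}$, while oscillations
grow by at most a factor $L$ between the two scales. The error can thus be absorbed
when $n\ge2$; see Proposition \ref{p3}.

We close this section with notation. Cubes have sides parallel to the axes, and
$\lambda Q$ is the cube concentric with $Q$ of side length $\lambda\ell(Q)$. We write
$\av h_Q$ for the mean of $h$ on $Q$, $\chi_E$ for the characteristic function of $E$,
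$\cM$ for the Hardy--Littlewood maximal operator and $\mathbb Z_+:=\{0,1,\ldots\}$.
Unless stated otherwise, the constants implicit in $\ls$, $\gs$ and $\sim$ may depend on
the weights, the operator and the numerical parameters, but not on $b$, on cubes or on
test functions.

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s2}

We first establish the facts used in Remark \ref{r1}.

\begin{proposition}\label{p1}
{\rm(i)} Let $p$, $w$ and $m$ be as in Theorem \ref{t1}, and let
$I:=\int w(x)(1+|x|)^{-np}\,dx$. If $I=\infty$, then $\cBMO^m_{w,p}$ consists of the
constants. If $I<\infty$, then it contains $C_c^\infty$.

{\rm(ii)} Let $s>0$, $u=v=w:=\min\{|x|^s,|x|^{-1/2}\}$ and $p=q=1$. Then $q_w=1+s/n$,
$D_w=n+s$ and $I<\infty$. If $k+1<s$, then $C_c^\infty\not\subset\cBMO^k_{w,1}$. If
$\gamma<s$, then $\cA_\gamma(b)=\infty$ for every non-constant $b$.
\end{proposition}

\begin{proof}
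Write $\ell:=\ell(Q)$ and $W(Q):=[w(Q)^{-1}\int\rho_Q^{np}w]^{1/p}$.

(i) If $I=\infty$, then $W(Q)=\infty$ for all $Q$. Each element of the space is then a
polynomial in $\BMO$, hence a constant. Let $I<\infty$ and $b\in C_c^\infty$. We allow
constants to depend on $b$, and we need only consider cubes meeting its support. If
$\ell\ge1$, then $\rho_Q(x)\ls\ell/(1+|x|)$ and $w(Q)\gs1$. Thus $W(Q)\ls\ell^n$, while
$\omega_m(Q)\ls\ell^{-n}$. If $\ell<1$, choose $d\in(D_w/p,n+m+1)$. Then
$w(Q)\gs\ell^{dp}$ and
$$W(Q)^p\ls\sum_{1\le2^j\le2/\ell}2^{j(d-n)p}+\ell^{(n-d)p}I\ls\ell^{(n-d)p},$$
while $\omega_m(Q)\ls\ell^{m+1}$. In both cases $\omega_m(Q)W(Q)\ls1$.

(ii) The weight is essentially constant on cubes with ${\rm dist}(0,Q)\ge\ell$, so the
Muckenhoupt conditions need only be tested on cubes centered at $0$. This gives
$q_w=1+s/n$. For such cubes with $\ell<1$, we have $w(Q)\sim\ell^{n+s}$ and
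$\rho_Q(x)\ge\ell/(1+|x|)$. Hence $D_w=n+s$ and $W(Q)\gs\ell^{-s}$. If $b=x_1^{k+1}$
near $0$, then $\omega_k(Q)W(Q)\gs\ell^{k+1-s}$ for small $\ell$. For arbitrary $b$,
$$\cA_\gamma(b)\gs\ell^{\gamma-s}\inf_{c\in\mathbb C}
\int_\rn\frac{|b(x)-c|}{(1+|x|)^{n+\gamma}}w(x)\,dx.$$
Letting $\ell\to0$ finishes the proof.
\end{proof}

Until the proof of Theorem \ref{t3}, we let $p,q,u,v,m$ and $b$ be as in Theorem
\ref{t2}, we let $T$ be a $\gamma$-Calder\'on--Zygmund operator with arbitrary
$\gamma>0$, and we fix
$$M\ge N+\lfloor nq_u/p-n\rfloor\ge N+m.$$
We abbreviate $\|\cdot\|:=\|\cdot\|_{L^q_v}$ and
$$\Phi(Q):=u(Q)^{1/p}v(Q)^{-1/q},\qquad G_Q:=|b-b_Q|+\omega_0(Q),\qquad Q^*:=4\sqrt nQ.$$
Since $p\le\min\{1,q\}$, the functional $\|\cdot\|^p$ is subadditive. Note also that
$$\cA(b)=\sup_Q\frac{\omega_0(Q)}{\Phi(Q)}\ls\cA_\gamma(b),\qquad
\sup_Q\frac{\omega_k(Q)}{\Phi(Q)}\ls\cB_k(b).$$

By the reverse H\"older inequality, we can fix $r\in(1,\infty)$ such that
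\begin{equation}\label{rh}
\|h\chi_Q\|_{L^p_u}\ls u(Q)^{1/p}\av{|h|^r}_Q^{1/r},\qquad
\|h\chi_Q\|\ls v(Q)^{1/q}\av{|h|^r}_Q^{1/r}.
\end{equation}
Moreover, $u(Q)\ls u(E)$ whenever $E\subset Q$ and $|E|\ge|Q|/2$.

The projections satisfy $\sup_Q|P^k_Qh|\ls\av{|h|}_Q$. Therefore $\omega_k(Q)$ is
comparable to the infimum of $\av{|b-P|}_Q$ over all polynomials $P$ of degree at most
$k$, and
\begin{equation}\label{proj}
\sup_Q|P^k_Qb-P^k_{2Q}b|\ls\omega_k(2Q),\qquad\sup_Q|P^k_Qb-b_Q|\ls\omega_0(Q).
\end{equation}
Choose $\sigma$ with $|\sigma|\le1$ and $\sigma(b-P^k_Qb)=|b-P^k_Qb|$, and put
$a^k_Q:=(\sigma-P^k_Q\sigma)\chi_Q$. Then
\begin{equation}\label{ext}
a^k_Q\in L^\infty_k(Q),\qquad|a^k_Q|\ls1,\qquad|a^0_Q|\le2,\qquad
\int ba^k_Q=|Q|\,\omega_k(Q).
\end{equation}

If $y\in Q$ and $|x-x_Q|\ge2\sqrt n\,\ell(Q)$, Taylor's formula gives
\begin{equation}\label{taylor}
\bigg|K(x,y)-\sum_{|\alpha|\le N}\frac{\partial_y^\alpha K(x,x_Q)}{\alpha!}
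(y-x_Q)^\alpha\bigg|\ls\frac{\ell(Q)^\gamma}{|x-x_Q|^{n+\gamma}}.
\end{equation}
Since $T$ is bounded on $L^{2r}$, every $h$ with $|h|\le\chi_Q$ thus satisfies
\begin{equation}\label{Th}
\av{|Th|^{2r}}_{Q^*}\ls1,\qquad
|Th|\chi_{\rn\setminus Q^*}\ls
\begin{cases}\rho_Q^n&\text{in general},\\
\rho_Q^{n+\gamma}&\text{if }h\in L^\infty_N(Q).\end{cases}
\end{equation}
In particular, $\|Th\|\ls\|\rho_Q^n\|$ by \eqref{rh}.

We shall use the finite atomic decomposition of Bownik et al.\ \cite{BLYZ}, in the form
given by Ky \cite[Theorem 3.4(ii)]{Ky14}: \emph{if $M\ge\lfloor nq_u/p-n\rfloor$, then
every continuous $f\in L^\infty_{c,M}$ is a finite sum $\sum_j\lambda_ja_j$ with
$a_j\in L^\infty_M(Q_j)$, $|a_j|\le1$ and
$\sum_j|\lambda_j|^pu(Q_j)\ls\|f\|^p_{H^p_u}$.}

\begin{lemma}\label{l1}
We have
$$\|[b,T]\|_M\sim\sup\left\{u(Q)^{-1/p}\|[b,T]a\|:\ Q\text{ a cube},\
a\in L^\infty_M(Q),\ |a|\le1\right\}.$$
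\end{lemma}

\begin{proof}
If $f\in L^\infty_M(Q)$, then $\cM_\varphi f\ls\cM f$ everywhere, and Taylor's formula
gives $\cM_\varphi f\ls\av{|f|}_Q\,\rho_Q^{n+M+1}$ off $Q^*$. By \eqref{rh} and
$n+M+1>D_u/p$,
\begin{equation}\label{atom}
\|f\|_{H^p_u}\ls u(Q)^{1/p}\av{|f|^r}_Q^{1/r}.
\end{equation}
So the supremum in the statement, which we call $S$, satisfies $S\ls\|[b,T]\|_M$.

Conversely, the finite atomic decomposition and the subadditivity of $\|\cdot\|^p$ yield
$\|[b,T]f\|\ls S\|f\|_{H^p_u}$ for continuous $f\in L^\infty_{c,M}$. For general
$f\in L^\infty_{c,M}$, the functions $f_j:=f*\varphi_{1/j}\in L^\infty_{c,M}$ are
continuous, uniformly bounded and supported in a fixed cube, and they tend to $f$ almost
everywhere. Hence $f_j\to f$ in $H^p_u$ by \eqref{atom}, $Tf_j\to Tf$ in $L^2$, and
$T(bf_j)\to T(bf)$ in $L^{1,\infty}$. Fatou's lemma, applied along a subsequence, gives
the estimate for $f$.
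\end{proof}

The next lemma takes the place of the John--Nirenberg inequality. Its proof starts from
a polynomial version of a well-known sparse bound; compare \cite{LOR}.

\begin{lemma}\label{l2}
Let $k\in\mathbb Z_+$, let $\Lambda:=\sup_J\omega_k(J)/\Phi(J)$, where $J$ runs over all
cubes, and let $Q$ be a cube.
\begin{enumerate}
\item[{\rm(i)}] If $h\in L^{2r}(Q)$, then
$\|(b-P^k_Qb)h\chi_Q\|\ls\Lambda\,u(Q)^{1/p}\av{|h|^{2r}}_Q^{1/(2r)}$.
\item[{\rm(ii)}] If $|a|\le\chi_Q$, then $\|T((b-P^k_Qb)a)\|\ls\cB_k(b)\,u(Q)^{1/p}$.
\item[{\rm(iii)}] If $s>k+\max\{D_u/p,D_v/q\}$, then
$$\big\|[\,|b-P^k_Qb|+\omega_k(Q)]\rho_Q^s\big\|\ls\Lambda\,u(Q)^{1/p}.$$
In particular, $\cA_\gamma(b)\sim\cA(b)$ if $\gamma>\max\{D_u/p,D_v/q\}-n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select the maximal dyadic subcubes $J$ of $Q$ with $\av{|b-P^k_Qb|}_J>2\omega_k(Q)$.
Their total measure is at most $|Q|/2$, and $|b-P^k_Qb|\le2\omega_k(Q)$ almost everywhere
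on the rest of $Q$. On each of them,
$$|P^k_Jb-P^k_Qb|=|P^k_J(b-P^k_Qb)|\ls\omega_k(Q).$$
We repeat the selection inside each $J$, and so on. This produces a family $\mathcal S$
of subcubes of $Q$, and pairwise disjoint sets $E_J\subset J$ with $|E_J|\ge|J|/2$, such
that, almost everywhere,
$$|b-P^k_Qb|\chi_Q\ls F:=\sum_{J\in\mathcal S}\omega_k(J)\chi_J<\infty.$$

(i) Using \eqref{rh} first for $v$ and then for $u$, we get
\begin{align*}
\|(b-P^k_Qb)h\chi_Q\|^p
&\ls\sum_{J\in\mathcal S}\omega_k(J)^p\|h\chi_J\|^p
\ls\Lambda^p\sum_{J\in\mathcal S}u(E_J)\av{|h|^r}_J^{p/r}\\
&\ls\Lambda^p\int_Q[\cM(|h|^r\chi_Q)]^{p/r}u
\ls\Lambda^pu(Q)\av{\cM(|h|^r\chi_Q)}_Q^{p/r}.
\end{align*}
It remains to apply the Cauchy--Schwarz inequality and the $L^2$-boundedness of $\cM$.

(ii) Let $g:=(b-P^k_Qb)a$ and $h_J:=\chi_Jg/F$, with $h_J:=0$ where $F=0$. Then
$|h_J|\ls\chi_J$, and $g=\sum_J\omega_k(J)h_J$ in $L^1$ by dominated convergence. The
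weak type $(1,1)$ of $T$ implies $|Tg|\le\sum_J\omega_k(J)|Th_J|$ almost everywhere. Hence
$$\|Tg\|^p\ls\sum_{J\in\mathcal S}\|\omega_k(J)\rho_J^n\|^p
\ls\cB_k(b)^p\sum_{J\in\mathcal S}u(E_J)\le\cB_k(b)^pu(Q).$$

(iii) Choose $d$ with $\max\{D_u/p,D_v/q\}<d<s-k$. By \eqref{proj} and the growth of
polynomials of degree at most $k$, we have, on $2^iQ$,
$$|b-P^k_Qb|+\omega_k(Q)\ls|b-P^k_{2^iQ}b|+2^{ik}\sum_{j=0}^i\omega_k(2^jQ).$$
For $0\le j\le i$,
$$\omega_k(2^jQ)v(2^iQ)^{1/q}\le\Lambda\,u(2^jQ)^{1/p}
\left[\frac{v(2^iQ)}{v(2^jQ)}\right]^{1/q}\ls\Lambda\,2^{id}u(Q)^{1/p}.$$
Together with (i) for the cube $2^iQ$ and $h=1$, this shows that
$$\big\|[\,|b-P^k_Qb|+\omega_k(Q)]\chi_{2^iQ}\big\|
\ls\Lambda(i+1)2^{i(k+d)}u(Q)^{1/p}.$$
Since $\rho_Q^s\ls\sum_{i\ge0}2^{-is}\chi_{2^iQ}$, summation proves (iii).
\end{proof}

We next show, by an inequality of Marchaud type, that the degree is immaterial once it
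is at least $m$.

\begin{lemma}\label{l3}
For every $k\ge m$, we have $\cA(b)+\cB_k(b)\sim\cA(b)+\cB_m(b)$.
\end{lemma}

\begin{proof}
Since $\omega_k(Q)\ls\omega_m(Q)$, it suffices to prove that
$\cB_{k-1}(b)\ls\cA(b)+\cB_k(b)$ for $k\ge m+1$. Note that $k+n>D_u/p$ for such $k$.

Fix $Q$, let $\ell:=\ell(Q)$, and let $V_j$ be the constant vector formed by the
derivatives of order $k$ of $P^k_{2^jQ}b$. By \eqref{proj},
$$|V_j-V_{j+1}|\ls(2^j\ell)^{-k}\omega_k(2^{j+1}Q),\qquad
|V_j|\ls(2^j\ell)^{-k}\omega_0(2^jQ).$$
Deleting the terms of degree $k$ from the expansion of $P^k_Qb$ about $x_Q$, we find,
for every $i\in\mathbb Z_+$,
$$\omega_{k-1}(Q)\ls\omega_k(Q)+\ell^k|V_0|
\ls\sum_{j=0}^i2^{-jk}\omega_k(2^jQ)+2^{-ik}\omega_0(2^iQ).$$
Given $x$, we use the least $i\in\mathbb Z_+$ with $x\in2^iQ$. Then
$\rho_Q(x)\sim2^{-i}\sim2^{-j}\rho_{2^jQ}(x)$ for $0\le j\le i$. Consequently, on all of
$\rn$,
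$$\omega_{k-1}(Q)\rho_Q^n\ls\sum_{j=0}^\infty2^{-j(k+n)}
\left[\omega_k(2^jQ)\rho_{2^jQ}^n+\omega_0(2^jQ)\chi_{2^jQ}\right].$$
It follows that
$$\|\omega_{k-1}(Q)\rho_Q^n\|^p\ls[\cA(b)+\cB_k(b)]^p
\sum_{j=0}^\infty2^{-j(k+n)p}u(2^jQ),$$
and the last sum is $\ls u(Q)$.
\end{proof}

\begin{proposition}\label{p2}
If $a\in L^\infty_N(Q)$ and $|a|\le1$, then
\begin{equation}\label{GT}
\|G_Q\,Ta\|\ls\cA_\gamma(b)\,u(Q)^{1/p}.
\end{equation}
Moreover, $\|[b,T]\|_M\ls\cA_\gamma(b)+\cB_m(b)$.
\end{proposition}

\begin{proof}
Off $Q^*$, we use \eqref{Th} and the definition of $\cA_\gamma(b)$. On $Q^*$, we have
$G_Q\ls|b-b_{Q^*}|+\omega_0(Q^*)$. So Lemma \ref{l2}(i) with $k=0$, \eqref{rh} and
\eqref{Th} give $\|\chi_{Q^*}G_QTa\|\ls\cA(b)u(Q)^{1/p}$. This proves \eqref{GT}.

Now let $a\in L^\infty_M(Q)$ with $|a|\le1$, and write
$$[b,T]a=(b-b_Q)Ta-T\big((P^m_Qb-b_Q)a\big)-T\big((b-P^m_Qb)a\big).$$
Since $M\ge N+m$, the function $(P^m_Qb-b_Q)a$ belongs to $L^\infty_N(Q)$, and its
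modulus is $\ls\omega_0(Q)$ by \eqref{proj}. Thus \eqref{GT} controls the first two
terms, and Lemma \ref{l2}(ii) controls the third. Lemma \ref{l1} completes the proof.
\end{proof}

For the lower bounds, we need two elementary constructions.

\begin{lemma}\label{l4}
{\rm(i)} Let $L\ge2$ and $|h|\le2\chi_Q$. There is a function $\widetilde h$, vanishing
outside $LQ\setminus\frac L2Q$, such that $h-\widetilde h\in L^\infty_M(LQ)$ and
$|\widetilde h|\le C(n,M)L^{-n}$.

{\rm(ii)} Let $T$ be non-degenerate. There are $\varepsilon\in(0,1/8)$ and $C_1\ge1$
with the following property. For all $z\in\rn$ and $t>0$, there exist a ball $U(z,t)$ of
radius $\varepsilon t$, contained in $\{x:\ t/2\le|x-z|\le C_1t\}$, and a number $\kappa$
with $|\kappa|\ge c_0t^{-n}$, such that
$$|K(x,y)-\kappa|\le|\kappa|/6\quad\text{for all }x\in U(z,t)\text{ and }
y\in B(z,\varepsilon t).$$
\end{lemma}

\begin{proof}
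(i) After a translation and a dilation, $LQ=Q_0:=[-\frac12,\frac12]^n$. Fix bounded
functions $e_\alpha$, vanishing outside $Q_0\setminus\frac12Q_0$, with
$\int e_\alpha y^\beta\,dy=\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\le M$. Take
$\widetilde h:=\sum_\alpha(\int hy^\alpha\,dy)e_\alpha$. Each coefficient has modulus at
most $2L^{-n}$.

(ii) Choose $\xi$ with $|\xi-z|\ge t$ and $|K(\xi,z)|\ge c_0t^{-n}$. The size estimate
for $K$ forces $|\xi-z|\ls t$. Put $\kappa:=K(\xi,z)$ and
$U(z,t):=B(\xi,\varepsilon t)$. For the $x$ and $y$ in question,
$|K(x,y)-\kappa|\ls\varepsilon^\delta t^{-n}$, so any sufficiently small $\varepsilon$
will do.
\end{proof}

The following proposition removes the a priori hypothesis on the symbol. It requires no
relation between $\gamma$ and the weights.

\begin{proposition}\label{p3}
Let $T$ be non-degenerate. Assume either that $n\ge2$, or that $n=1$, $u=v$, $p=q$ and
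\eqref{growth} holds. Then $\cA(b)\ls\|[b,T]\|_M$.
\end{proposition}

\begin{proof}
We may assume that $\Gamma:=\|[b,T]\|_M<\infty$. In this proof, only the constants
denoted by $C_L$ depend on $L$.

\emph{Step 1.} We show that, for all sufficiently large $L$ and all cubes $Q$,
\begin{equation}\label{key}
\omega_0(Q)\le C_L\Gamma\,\Phi(Q)+CL^{-n}\av{|b-b_Q|}_{LQ}.
\end{equation}
Apply Lemma \ref{l4}(ii) with $z=x_Q$ and $t=\sqrt n\,\ell(Q)/\varepsilon$, and let
$U:=U(x_Q,t)$. Then $Q\subset B(x_Q,\varepsilon t)$, the ball $U$ lies at a positive
distance from $Q$, $|\kappa||Q|\gs1$ and $v(U)\sim v(Q)$. Also $U\subset\frac L4Q$ once
$L$ is large, independently of $Q$.

Let $h_1:=\chi_Q$ and $h_2:=a^0_Q$. By \eqref{ext},
\begin{equation}\label{two}
\sum_{i=1}^2\left|\int_Q[b(x)-b(y)]h_i(y)\,dy\right|=|Q|\,G_Q(x).
\end{equation}
For almost every $x\in U$, we have $[b,T]h_i(x)=\int_Q[b(x)-b(y)]K(x,y)h_i(y)\,dy$. Since
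$|h_1|+|h_2|\le3$ and $\int_Q|b(x)-b(y)|\,dy\le|Q|G_Q(x)$, replacing $K$ by $\kappa$ in
these two integrals causes a total error of at most $\frac12|\kappa||Q|G_Q(x)$. Therefore
$$G_Q(x)\le C\sum_{i=1}^2|[b,T]h_i(x)|\quad\text{for almost every }x\in U.$$
Let $\widetilde h_i$ be given by Lemma \ref{l4}(i). Its support is at distance at least
$L\ell(Q)/8$ from $U$. Hence, for almost every $x\in U$,
$$|[b,T]\widetilde h_i(x)|\le CL^{-n}\av{|b(x)-b|}_{LQ}
\le CL^{-n}\left[G_Q(x)+\av{|b-b_Q|}_{LQ}\right].$$
If $L$ is large, the term containing $G_Q(x)$ can be absorbed, and we obtain
$$\omega_0(Q)\le G_Q(x)\le C\sum_{i=1}^2|[b,T](h_i-\widetilde h_i)(x)|
+CL^{-n}\av{|b-b_Q|}_{LQ}.$$
By \eqref{atom}, $\|[b,T](h_i-\widetilde h_i)\|\le C_L\Gamma u(Q)^{1/p}$. Taking
quasi-norms in $L^q_v(U)$ and dividing by $v(U)^{1/q}$ gives \eqref{key}.

\emph{Step 2: the case $n\ge2$.} Let $L$ be a large integer and put
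$$S(Q):=\sup\{\omega_0(J):\ J\subset LQ\text{ a cube},\ \ell(J)=\ell(Q)/2\}.$$
Tile $LQ$ by cubes of side length $\ell(Q)/4$. Then $Q$ is a union of tiles. Two tiles
with a common face lie in one of the cubes $J$ above. So the mean oscillation of $b$ on
each tile, and the difference of its means on two such tiles, are at most $2^{n+1}S(Q)$.
Any two tiles are joined by a chain of at most $4nL$ steps through common faces. Thus
$\av{|b-b_Q|}_{LQ}\le CL\,S(Q)$, and \eqref{key} becomes
\begin{equation}\label{key2}
\omega_0(Q)\le C_L\Gamma\,\Phi(Q)+C_2L^{1-n}S(Q).
\end{equation}
Fix $d>\max\{n,D_v/q\}$. Since $n\ge2$, we can now fix $L$ so large that
$C_2L^{1-n}\le2^{-d-1}$.

Given $Q$ and $j\in\mathbb Z_+$, let $\mathcal F_j$ be the family of cubes $J$ with
$$\ell(J)=2^{-j}\ell(Q)\quad\text{and}\quad|x_J-x_Q|_\infty\le(1-2^{-j})L\ell(Q),$$
and put $s_j:=\sup_{J\in\mathcal F_j}\omega_0(J)$. Then $\mathcal F_0=\{Q\}$ and
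$S(J)\le s_{j+1}$ for $J\in\mathcal F_j$. Each $J\in\mathcal F_j$ satisfies $J\subset3LQ$
and $Q\subset3L2^jJ$, so that
$$\Phi(J)\le C_L2^{jd}\Phi(Q),\qquad s_j\le\frac{2^{jn+1}}{|Q|}\int_{3LQ}|b|.$$
Applying \eqref{key2} to the cubes in $\mathcal F_j$ gives
$s_j\le C_L\Gamma2^{jd}\Phi(Q)+2^{-d-1}s_{j+1}$. By iteration,
$$\omega_0(Q)=s_0\le2C_L\Gamma\,\Phi(Q)+2^{-j(d+1)}s_j.$$
The last term tends to $0$ as $j\to\infty$, because $b$ is integrable on $3LQ$. Hence
$\cA(b)\ls\Gamma$.

\emph{Step 3: the case $n=1$.} Here $\Phi\equiv1$. Fix $Q$. By \eqref{growth}, the number
$\Omega:=\sup_{j\ge0}2^{-j\theta}\omega_0(2^jQ)$ is finite. If $L=2^k$, then
$\av{|b-b_J|}_{LJ}\le3\sum_{i=1}^k\omega_0(2^iJ)$ for every interval $J$. Applying
\eqref{key} to each $J=2^jQ$, we get
$$\Omega\le C_L\Gamma+C(\theta)L^{\theta-1}\Omega.$$
For large $L$, the last term is absorbed, and $\omega_0(Q)\le\Omega\ls\Gamma$.
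\end{proof}

\begin{proposition}\label{p4}
If $T$ is non-degenerate, then $\cB_m(b)\ls\|[b,T]\|_M+\cA_\gamma(b)$.
\end{proposition}

\begin{proof}
Denote the right-hand side by $\Gamma$ and assume that it is finite. By Lemma \ref{l3},
it suffices to prove that $\cB_{M+N}(b)\ls\Gamma$. Fix $Q$, let $\ell:=\ell(Q)$ and
$a:=a^{M+N}_Q$, and put
$$a_\beta(y):=\Big(\frac{y-x_Q}\ell\Big)^\beta a(y),\qquad
F:=\sum_{|\beta|\le N}\big|T\big((b-b_Q)a_\beta\big)\big|.$$
For $|\beta|\le N$, we have $a_\beta\in L^\infty_M(Q)$, $|a_\beta|\ls1$ and
$T((b-b_Q)a_\beta)=(b-b_Q)Ta_\beta-[b,T]a_\beta$. So \eqref{GT} and Lemma \ref{l1} give
$\|F\|\ls\Gamma u(Q)^{1/p}$.

For $j\in\mathbb Z_+$, let $t_j:=2^j\sqrt n\,\ell/\varepsilon$ and $U_j:=U(x_Q,t_j)$. Fix
$x\in U_j$. Then $|K(x,x_Q)|\sim t_j^{-n}$ and $\rho_Q(x)\sim2^{-j}$. For $y\in Q$, put
$\zeta:=(y-x_Q)/t_j$, so that $|\zeta|\le2^{-j}$. By \eqref{taylor},
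$$K(x,y)=K(x,x_Q)\left[\pi_x(\zeta)+O(2^{-j\gamma})\right],$$
where $\pi_x$ is a polynomial of degree at most $N$ with $\pi_x(0)=1$, whose coefficients
are bounded uniformly in $x$, $j$ and $Q$. Let
$\tau_x(\zeta)=\sum_{|\beta|\le N}c_\beta(x)\zeta^\beta$ be the Taylor polynomial of
degree $N$ of $1/\pi_x$ at $0$. Its coefficients are also uniformly bounded, and
$\pi_x(\zeta)\tau_x(\zeta)=1+O(|\zeta|^{N+1})$. Since $\gamma\le N+1$,
$$K(x,y)\tau_x(\zeta)=K(x,x_Q)+O(t_j^{-n}2^{-j\gamma}).$$
Multiply this by $[b(y)-b_Q]a(y)$ and integrate in $y$. By \eqref{ext}, for almost every
$x\in U_j$,
\begin{align*}
&\sum_{|\beta|\le N}c_\beta(x)\Big(\frac\ell{t_j}\Big)^{|\beta|}
T\big((b-b_Q)a_\beta\big)(x)\\
&\qquad=K(x,x_Q)|Q|\,\omega_{M+N}(Q)+O\big(2^{-j(n+\gamma)}\omega_0(Q)\big).
\end{align*}
Consequently,
$$\omega_{M+N}(Q)\rho_Q^n\ls F+\omega_0(Q)\rho_Q^{n+\gamma}
\quad\text{almost everywhere on }E:=\bigcup_{j\ge0}U_j.$$
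The balls $U_j$ have bounded overlap, and $v(2^jQ)\ls v(U_j)$ by doubling. Thus, with
infinite values allowed,
$$\|\rho_Q^n\|^q\ls\sum_{j\ge0}2^{-jnq}v(2^jQ)\ls\sum_{j\ge0}2^{-jnq}v(U_j)
\ls\|\rho_Q^n\chi_E\|^q.$$
We conclude that
$\|\omega_{M+N}(Q)\rho_Q^n\|\ls\|F\|+\|\omega_0(Q)\rho_Q^{n+\gamma}\|\ls\Gamma u(Q)^{1/p}$.
\end{proof}

We can now prove the three theorems.

\begin{proof}[\bf Proof of Theorems \ref{t1} and \ref{t2}(i)]
For Theorem \ref{t1}, take $u=v=w$ and $q=p$. In both statements, the assumption on
$\gamma$ and Lemma \ref{l2}(iii) give $\cA_\gamma(b)\sim\cA(b)$. Proposition \ref{p2}
then yields $\|[b,T]\|_M\ls\cA(b)+\cB_m(b)$, whether or not $T$ is non-degenerate. For
non-degenerate $T$, Proposition \ref{p3} gives $\cA(b)\ls\|[b,T]\|_M$, and then
Proposition \ref{p4} gives $\cB_m(b)\ls\|[b,T]\|_M$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}(ii)]
The sufficiency is Proposition \ref{p2}. Conversely, assume that all the commutators are
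bounded. The $\gamma$-Calder\'on--Zygmund operators form a Banach space $X$, normed by
the sum of the operator norm on $L^2$ and the best constant in the kernel estimates. The
sets $\{T\in X:\ \|[b,T]\|_j\le j\}$, $j\ge1$, cover $X$. They are closed by Fatou's
lemma, since convergence in $X$ implies convergence as operators from $L^1$ to
$L^{1,\infty}$. By Baire's theorem, one of them contains a ball. As $[b,T]$ is linear in
$T$, there are $M$, which we may take as large as we wish, and $\Gamma<\infty$ such that
$\|[b,T]\|_M\le\Gamma\|T\|_X$ for all $T\in X$.

Fix $\psi\in C_c^\infty((-1,1)^n)$ with $\psi=1$ on $[-\frac12,\frac12]^n$, and let
$$K_0(x,y):=(1+|x|^2)^{-(n+\gamma)/2}\psi(y).$$
This kernel and all its derivatives are $O((1+|x-y|)^{-n-\gamma})$, and it defines a
rank-one operator in $X$. By translation and dilation invariance, the operators $T_Q$
with kernels
$$\frac1{|Q|}K_0\Big(\frac{x-x_Q}{\ell(Q)},\frac{y-x_Q}{\ell(Q)}\Big)$$
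all have the same norm in $X$. Let $h_1,h_2$ be as in \eqref{two}, and let
$\widetilde h_i$ be given by Lemma \ref{l4}(i) with $L=4$. Then
$[b,T_Q]\widetilde h_i=0$, so \eqref{two} gives
$$G_Q\,\rho_Q^{n+\gamma}\sim\sum_{i=1}^2|[b,T_Q](h_i-\widetilde h_i)|.$$
By \eqref{atom}, $\cA_\gamma(b)\ls\Gamma$. Proposition \ref{p4}, applied to $R_1$, now
shows that $\cB_m(b)<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}(iii)]
Assume that $\|[b,\cH]\|_M<\infty$ for some large $M$. Given an interval $Q$, let
$a:=a^{M+1}_Q$ and $a_1(y):=(y-x_Q)a(y)/\ell(Q)$. Both functions belong to
$L^\infty_M(Q)$. For compactly supported $g\in L^1$,
$$(x-x_Q)\cH g(x)-\cH\big((\cdot-x_Q)g\big)(x)=\frac1\pi\int g
\quad\text{almost everywhere}.$$
Applying this to $g=a$ and $g=ba$, and using \eqref{ext}, we obtain
$$(x-x_Q)[b,\cH]a(x)-\ell(Q)[b,\cH]a_1(x)=-\frac{\ell(Q)}\pi\,\omega_{M+1}(Q).$$
Hence $\omega_{M+1}(Q)\rho_Q\le\pi(|[b,\cH]a|+|[b,\cH]a_1|)$, and
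$\cB_{M+1}(b)<\infty$ by \eqref{atom}.

Conversely, let $\cB_k(b)<\infty$. Take $M$ large, in particular
$M>k+\max\{D_u/p,D_v/q\}$, and let $a\in L^\infty_M(Q)$ with $|a|\le1$. For $P:=P^k_Qb$,
the quotient $[P(x)-P(y)]/(x-y)$ is a polynomial in $y$ of degree less than $k$. Thus
$[P,\cH]a=0$ and
$$[b,\cH]a=(b-P)\cH a-\cH\big((b-P)a\big).$$
The second term is controlled by Lemma \ref{l2}(ii). Off $Q^*$, we have
$|\cH a|\ls\rho_Q^{M+2}$, so Lemma \ref{l2}(iii) applies to the first term. On $Q^*$, we
have $|b-P|\ls|b-P^k_{Q^*}b|+\omega_k(Q^*)$, and we use Lemma \ref{l2}(i), \eqref{rh} and
\eqref{Th}. Altogether, $\|[b,\cH]a\|\ls\cB_k(b)u(Q)^{1/p}$, and Lemma \ref{l1} finishes
the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Write $x=(x',x_n)$ and $w(x)=\mu(x_n)$, and let $s>p$. On intervals $J$ with
$|J|\le1+{\rm dist}(0,J)$, the weight $\mu$ is essentially constant. Any other interval
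is contained in an interval $[-t,t]$, $t\ge1$, of comparable length. There the means of
$\mu$ and $\mu^{-1/(s-1)}$ are comparable to their values at $t$, because $p-1<s-1$.
Hence $\mu\in A_s(\mathbb R)$ and $w\in A_s(\rn)$. It also follows that
$D_w\le n-1+p<np$. So $\int\rho_Q^{np}w\ls w(Q)$, and every bounded function belongs to
all the spaces $\cBMO^k_{w,p}$.

\emph{The commutator $[b,R_1]$ is bounded.} Let $f$ be bounded with compact support.
Since $w\gs1$ and $|f|\le\cM_\varphi f$, we have $\|f\|_{L^p}\ls\|f\|_{H^p_w}$. On the
strip $\{|x_n|\le2\}$ the weight is bounded, so the $L^p$-boundedness of $R_1$ gives the
required estimate there. Off this strip, $[b,R_1]f=-R_1g$ with $g:=bf$.

On $\mathbb R^{n-1}$, let $\psi(x'):=x_1(1+|x'|^2)^{-(n+1)/2}$ and
$\psi_t:=t^{1-n}\psi(\cdot/t)$. For $|x_n|>2$,
$$R_1g(\cdot,x_n)=c_n\int_0^1\psi_{|x_n-y_n|}*g(\cdot,y_n)\,\frac{dy_n}{|x_n-y_n|}.$$
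By Jensen's inequality and the substitution $t=|x_n-y_n|$,
\begin{equation}\label{strip}
\int_{|x_n|>2}|R_1g|^pw\ls\int_0^1\int_1^\infty
\|\psi_t*g(\cdot,y_n)\|^p_{L^p(\mathbb R^{n-1})}\frac{dt}{t\log(e+t)}\,dy_n.
\end{equation}
The function $\psi$ is odd, and $(1+|x'|^{1/2})\psi$ and $\nabla\psi$ are integrable.
Thus $|\widehat\psi(\xi)|\ls\min\{|\xi|^{1/2},|\xi|^{-1}\}$. By Plancherel's theorem, the
map $h\mapsto(\psi_t*h)_{t>0}$ is bounded from $L^2$ to $L^2(dt/t;L^2)$. It is also
bounded from $L^1$ to $L^\infty(dt/t;L^1)$ and from $L^\infty$ to
$L^\infty(dt/t;L^\infty)$. The Riesz--Thorin theorem for mixed norms \cite{BP} shows that
it is bounded from $L^p$ to $L^\nu(dt/t;L^p)$, where $\nu:=\max\{p,p/(p-1)\}<\infty$. The
function $1/\log(e+t)$ belongs to $L^\lambda((1,\infty),dt/t)$ for every
$\lambda\in(1,\infty]$. So H\"older's inequality with the exponent $\nu/p$ bounds
\eqref{strip} by a constant multiple of $\|g\|_{L^p}^p\le\|f\|_{L^p}^p$, as required.

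\emph{The commutator $[b,R_n]$ is unbounded.} Let $M\ge n$, and choose
$h\in L^\infty_M([-1,1])$ with $h=1$ on $(0,1)$. For large $L$, put
$$f_L(x):=\chi_{[-L,L]^{n-1}}(x')h(x_n)\in L^\infty_{c,M},$$
and let $\Delta(x)$ be the distance from $x$ to $[-L,L]^{n-1}\times[-1,1]$. Taylor's
formula in the last variable gives $|f_L*\varphi_t|\ls\min\{1,t^{-M-2}\}$, uniformly in
$L$. Also $f_L*\varphi_t(x)=0$ if $t<\Delta(x)$. Hence
$\cM_\varphi f_L\ls(1+\Delta)^{-M-2}$. Since $w\ls(1+\Delta)^{p-1}$ and
$|\{\Delta\le2^j\}|\ls2^{jn}L^{n-1}$ for $j\in\mathbb Z_+$, we get
$$\|f_L\|^p_{H^p_w}\ls L^{n-1}.$$
On the other hand, if $x'\in[-L/2,L/2]^{n-1}$ and $2<x_n<L/2$, then
$$|[b,R_n]f_L(x)|=c_n\int_{[-L,L]^{n-1}\times(0,1)}\frac{x_n-y_n}{|x-y|^{n+1}}\,dy
\gs\frac1{x_n},$$
as one sees by keeping only the points with $|y'-x'|<x_n$. Therefore
$$\|[b,R_n]f_L\|^p_{L^p_w}\gs L^{n-1}\int_2^{L/2}\frac{dt}{t\log(e+t)}
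\sim L^{n-1}\log\log L.$$
Letting $L\to\infty$, we find that $\|[b,R_n]\|_M=\infty$ for every $M\ge n$, and hence
for every $M$. This proves Theorem \ref{t3}.
\end{proof}

\end{document}
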